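\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}

\title{Superrigidity for group actions on regular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to all regular curves the rigidity theorems known for group actions on the circle and on dendrites. An irreducible higher rank lattice has a finite orbit on every regular curve, unless the ambient group has a factor which itself acts on the circle or on a tree. We also prove superrigidity for irreducible lattices in products of locally compact groups, and we show that a group acting on a regular curve preserves a probability measure or contains a non-abelian free group. The proofs apply the boundary theory of median spaces to the finite cuts of the curve.
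\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Zimmer program predicts that lattices of higher rank have very few actions on spaces of small dimension. For actions by homeomorphisms, two kinds of one-dimensional spaces are well understood. The first is the circle, by work of Ghys \cite{Ghys}, Burger--Monod \cite{BM}, Bader--Furman--Shaker \cite{BFS}, Burger \cite{Burger} and Deroin--Hurtado \cite{DH}. The second is the class of dendrites, by work of Duchesne--Monod \cite{DM}, who also raised the issue of how far such results extend to more general curves.

This paper treats the classical class of \textbf{regular curves}. These are the continua (compact connected metrizable spaces) having a basis of open sets with finite frontier. They are locally connected, and any two of their points are separated by a finite set \cite[\S 51]{Kuratowski}. Finite graphs, dendrites, the Apollonian gasket and the basilica Julia set are examples. A regular curve may have no cut point and contain infinitely many circles in each open set. Glasner and Megrelishvili showed that all group actions on regular curves are tame \cite{GM}. Shi, Xu and Ye proved a Tits-type alternative for minimal actions on the smaller class of totally regular curves \cite{SXY}. To our knowledge, both the rigidity of lattices and the alternative have remained open for general regular curves. We settle both.

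Our method comes from the work of Ma and Messaci on median spaces of finite rank \cite{MM}, which builds on Bader--Furman \cite{BF} and Chatterji--Fern\'os--Iozzi \cite{CFI} (see also \cite{Fioravanti,CM}). They use strongly separated halfspaces to send a boundary of the group into a set of regular points. Three regular points have a median in a countable set, and this forces the boundary map to be rigid. A curve has no invariant metric, and arbitrarily many of its cuts may cross one another, so their theorems do not apply. We show that their argument can nevertheless be carried out on a suitable family of finite cuts, except in one case, which produces a circle.

\subsection{Statement of the results}

All actions on topological spaces are by homeomorphisms.

\subsubsection{Higher rank lattices}
We call $G=G_1\times\dots\times G_n$, $n\geq1$, a \textbf{higher rank group} if each $G_i$ is the group of $\KK_i$-points of a connected, simply connected, almost simple group of positive rank over a local field $\KK_i$, and the ranks add up to at least $2$.

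\begin{theorem}[Theorem \ref{thm_higher_rank}]\label{intro_lattice}
Let $\Gamma$ be an irreducible lattice in a higher rank group $G$. The following are equivalent.
\begin{enumerate}
\item Every action of $\Gamma$ on a regular curve has a finite orbit.
\item No factor of $G$ is isomorphic to $\SL_2(\RR)$, and no factor is of rank one over a non-archimedean field.
\end{enumerate}
\end{theorem}

For instance, every lattice in $\SL_d(\RR)$, $d\geq3$, has a finite orbit on every regular curve. The proof also gives information in all dimensions. By a \textbf{minimal set} we mean a minimal non-empty closed invariant subset.

\begin{corollary}[Theorem \ref{thm_higher_rank}]\label{intro_continua}
Let $\Gamma$ satisfy the conditions of Theorem \ref{intro_lattice} and act without finite orbit on a continuum $X$. If the action is minimal, then no finite set disconnects $X$. If $X$ is locally connected, then no finite set separates two points of the same minimal set.
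\end{corollary}

\subsubsection{Product groups}
The next result requires neither cocompactness nor integrability of the lattice.

\begin{theorem}[Theorem \ref{thm_products}]\label{intro_products}
Let $G=G_1\times\dots\times G_n$, $n\geq2$, be a product of locally compact second countable groups, and let $\Gamma<G$ be a lattice with dense projection to each factor. For any action of $\Gamma$ on a regular curve $X$, one of the following holds.
\begin{enumerate}
\item There is a finite orbit.
\item There is a minimal set which, after removal of a countable invariant subset, maps continuously and equivariantly to a minimal action of $\Gamma$ on the circle.
\item There is a non-empty countable invariant family of non-empty finite subsets of $X$ on which the action of $\Gamma$ extends to a continuous action of $G$, factoring through one $G_i$. Here the family carries the discrete topology.
\end{enumerate}
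\end{theorem}

Case (2) is the subject of the known superrigidity theorem for the circle: if a minimal orientation-preserving action of $\Gamma$ is not equicontinuous, then its strongly proximal quotient extends continuously to $G$ (\cite{BFS}, \cite[Corollary 1.9]{Burger}).

\subsubsection{Groups without free subgroups}
The following was proved for the circle by Margulis \cite{MargulisCircle} and for dendrites in \cite{DM}.

\begin{theorem}[Theorem \ref{thm_alternative} and Corollary \ref{cor_alternative}]\label{intro_alternative}
A group acting on a regular curve preserves a probability measure or contains a non-abelian free subgroup.
\end{theorem}

\subsection{Curves that are not regular}
Some restriction on the curve is necessary. Blowing up each rational point of the sphere $S^2$ to its circle of tangent directions gives a Sierpi\'nski carpet on which $\SL_3(\ZZ)$ acts without finite orbit. We do not know whether Theorem \ref{intro_lattice} holds for rational curves, where the frontiers are only required to be countable. Our argument counts the points of a cut in an essential way.

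\subsection{Outline of the proof}

\subsubsection{From cuts to halfspaces}
Fix a minimal set $M$, and consider the finite subsets of $X$ of least size that separate two points of $M$. A countable invariant family of such cuts defines a Cantor set $Z$ with a minimal action and a family of clopen halfspaces. The space $Z$ plays the role of the Roller compactification. If no two halfspaces are strongly separated, then $Z$ is circularly ordered (Theorem \ref{thm_circle}). Otherwise every halfspace can be moved inside every other one (Theorem \ref{thm_flipping}).

The uncrossing of minimal cuts goes back to the cactus theorem of Dinitz--Karzanov--Lomonosov \cite{DKL}, which Papasoglu--Swenson extended to continua \cite{PS}. Their tree encodes the smallest cuts of the whole continuum. Those cuts need not separate $M$, so we work relative to $M$ and prove what we need directly. The flowers of Section \ref{sub_circle} are borrowed from matroid theory \cite{OSW}. Theorem \ref{thm_flipping} is an analogue of the flipping lemma of Caprace--Sageev \cite{CS}.

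\subsubsection{Superrigidity}
In the second case we follow the scheme of \cite[Section 5]{MM}. Amenability gives a map from a boundary $B$ of $\Gamma$ to probability measures on $Z$. Double ergodicity shows that no halfspace divides the mass of these measures, so they are Dirac masses. In \cite{MM} the regularity of the resulting points is detected by the metric. Here it comes from a zero--one law for translates of subsets of $B$. Medians of regular triples form a countable set, and so there are only two equivariant maps from $B\times B$ to the regular points. The Weyl group argument of Bader--Furman then shows that the boundary map depends on a single factor.

\subsection{Organization of the paper}
Section \ref{sec_geometry} contains the geometry of cuts. Section \ref{sec_boundaries} collects the properties of boundaries that we use, and Section \ref{sec_map} constructs the boundary map. Theorems \ref{intro_lattice} and \ref{intro_products} and Corollary \ref{intro_continua} are proved in Section \ref{sec_superrigidity}. Theorem \ref{intro_alternative} is proved in Section \ref{sec_free}.

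\section{Geometry of finite cuts and a compactification}\label{sec_geometry}

A finite set $S\subseteq X$ \textbf{separates} $x$ and $y$ if $X\setminus S$ is the disjoint union of two open sets, one containing $x$ and the other $y$. We work under the following assumption.

\begin{itemize}
\item[(A)] A countable group $\Gamma$ acts without finite orbit on a continuum $X$, and $M\subseteq X$ is a minimal set. Some finite subset of $X$ separates two points of $M$. Moreover, $X$ is locally connected or $M=X$.
\end{itemize}

Assumption (A) holds for any minimal set of an action without finite orbit on a regular curve. Since $M$ is infinite and minimal, it has no isolated point. Hence its non-empty open subsets are uncountable.

\subsection{Cuts}

\begin{defi}
A \textbf{cut} is a function $c:X\to\{-1,0,1\}$ such that $U_c:=c^{-1}(1)$ and $c^{-1}(-1)$ are open and $\partial c:=c^{-1}(0)$ is finite. Its \textbf{order} is $|c|:=\#\partial c$. A cut is \textbf{essential} if it takes both values $1$ and $-1$ on $M$. We let $k$ be the least order of an essential cut, and call the essential cuts of order $k$ \textbf{minimal}.
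\end{defi}

Since $X$ is connected, $k\geq1$. The group acts on cuts by $\gamma c=c\circ\gamma^{-1}$. If $c,c'$ are cuts, then so are $-c$ and the pointwise minimum $c\wedge c'$ and maximum $c\vee c'$. We say that $c$ and $c'$ are \textbf{compatible} if both equal $1$ at some point of $M$ and both equal $-1$ at some point of $M$.

\begin{lem}\label{lem_uncrossing}
If $c,c'$ are compatible minimal cuts, then $c\wedge c'$ and $c\vee c'$ are minimal.
\end{lem}

\begin{proof}
At each point, the values of $c\wedge c'$ and $c\vee c'$ are those of $c$ and $c'$ up to order. Hence $|c\wedge c'|+|c\vee c'|=2k$. Both cuts are essential, so both have order $k$.
\end{proof}

\begin{lem}\label{lem_frontier}
Assume that $X$ is locally connected. Let $\mathcal D$ be a non-empty family of minimal cuts which is stable under $\vee$, and let $Y=\bigcup_{c\in\mathcal D}U_c$. If $Y\neq X$, then the frontier $\Fr(Y)$ is non-empty and has at most $k$ points.
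\end{lem}

\begin{proof}
The frontier is non-empty because $X$ is connected. Suppose that it contains $k+1$ points, and choose pairwise disjoint connected open neighbourhoods of them. A single $U_c$, $c\in\mathcal D$, meets all these neighbourhoods, and it contains none of them. By connectedness each of them meets $\partial c$, which contradicts $|c|=k$.
\end{proof}

\subsection{Halfspaces}
Fix a minimal cut. Let $\CC$ be the smallest set of cuts containing it and stable under $\Gamma$, under $c\mapsto-c$, and under $\wedge$ and $\vee$ of compatible pairs. It is a countable set of minimal cuts. The set
\[
M_0:=M\setminus\bigcup_{c\in\CC}\partial c
\]
is invariant and has countable complement in $M$, so it is dense in $M$. Evaluation of cuts gives a continuous equivariant map $\iota:M_0\to\{-1,1\}^{\CC}$. We let $Z$ be the closure of its image.

\begin{defi}
The \textbf{halfspaces} are the sets $h(c):=\{z\in Z\mid z(c)=1\}$, $c\in\CC$. The set of halfspaces is denoted by $\HH$.
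\end{defi}

Halfspaces are non-empty proper clopen subsets of $Z$. They separate points, and $\HH$ is stable under $\Gamma$ and under complements. By density of $M_0$, for $c_1,\dots,c_r\in\CC$ we have
\begin{equation}\label{eq_dictionary}
h(c_1)\cap\dots\cap h(c_r)\neq\emptyset\iff U_{c_1}\cap\dots\cap U_{c_r}\cap M\neq\emptyset .
\end{equation}
Consequently, for $h,h'\in\HH$,
\begin{equation}\label{eq_U}
h\cap h'\neq\emptyset\ \text{ and }\ h\cup h'\neq Z\quad\Longrightarrow\quad h\cap h'\in\HH\ \text{ and }\ h\cup h'\in\HH .
\end{equation}

\begin{prop}\label{prop_Z}
There is an equivariant map $h\mapsto S(h)$ from $\HH$ to the non-empty finite subsets of $X$. Every halfspace has an infinite orbit, and $Z$ is a Cantor set on which $\Gamma$ acts minimally.
\end{prop}

\begin{proof}
If $X$ is locally connected, let $S(h)$ be the frontier of the union of the $U_c$ with $h(c)=h$. This union misses $\iota^{-1}(h^c)$, so Lemma \ref{lem_frontier} applies. If $M=X$, let $S(h)$ be the intersection of the closures of $\iota^{-1}(h)$ and $\iota^{-1}(h^c)$. These closures cover $X$, so they meet. Their intersection lies in $\partial c$ whenever $h(c)=h$.

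As $X$ has no finite orbit, neither does $\HH$, and $Z$ is infinite. Consider a non-empty set $W=h(c_1)\cap\dots\cap h(c_r)$. By \eqref{eq_dictionary} and minimality of $M$, finitely many translates of $U_{c_1}\cap\dots\cap U_{c_r}$ cover $M$. The corresponding translates of $W$ cover $\iota(M_0)$, hence $Z$. So the action on $Z$ is minimal, and $Z$ has no isolated point.
\end{proof}

\begin{defi}
A set $E\subseteq Z$ \textbf{splits} $F\subseteq Z$ if $F$ meets both $E$ and $E^c$. It \textbf{crosses} $F$ if it splits both $F$ and $F^c$. Two disjoint subsets of $Z$ are \textbf{strongly separated} if no halfspace splits both. We say that $Z$ is \textbf{tree-like} if there are two strongly separated halfspaces, and \textbf{circular} otherwise.
\end{defi}

Crossing is a symmetric relation. By \eqref{eq_U}, the four intersections determined by two crossing halfspaces are halfspaces.

\subsection{The circular case}\label{sub_circle}
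In this subsection $Z$ is circular. Four points can be divided into two pairs in three ways, which we call their \textbf{pairings}.

\begin{lem}\label{lem_pairings}
There are no four points of $Z$ all three of whose pairings are induced by halfspaces.
\end{lem}

\begin{proof}
Suppose otherwise. There are then $c_1,c_2,c_3\in\CC$ which take on the four points the four sign patterns $\sigma\in\{-1,1\}^3$ with $\sigma_1\sigma_2\sigma_3=1$. By \eqref{eq_dictionary}, the four cuts $\sigma_1c_1\wedge\sigma_2c_2\wedge\sigma_3c_3$ are essential. Let $n_j$ be the number of points of $X$ at which exactly $j$ of the $c_i$ vanish. Such a point is a zero of one, two or four of these four cuts, according as $j=1$, $2$ or $3$. Thus
\[
4k\leq n_1+2n_2+4n_3=3k+n_3 .
\]
It follows that $c_1,c_2,c_3$ have the same zero set $S$. Moreover, $X\setminus S$ is a disjoint union of three open sets $W_1,W_2,W_3$, each of which meets $M$.

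\textbf{Claim.} If $c,d\in\CC$, $\partial c=S$ and $h(d)$ crosses $h(c)$, then $\partial d=S$.

Let $t=\#(S\cap\partial d)$. The cuts $c\wedge d$ and $c\wedge(-d)$ both have order $k$. Comparing their zero sets shows that $d$ takes the values $1$ and $-1$ at the same number $\ell$ of points of $S$. So $k=t+2\ell$. Let $w_i$ be the cut equal to $1$ on $W_i$, to $0$ on $S$ and to $-1$ elsewhere. As $W_i\cap M$ is infinite, one of the cuts $w_i\wedge(\pm d)$ is essential. Its order is $t+\ell+\#(W_i\cap\partial d)$, so $\#(W_i\cap\partial d)\geq\ell$. Summing over $i$ gives $k=|d|\geq t+3\ell$. Hence $\ell=0$, which proves the claim.

If two halfspaces do not cross, then they are disjoint after taking complements if necessary. Since $Z$ is circular, some halfspace splits both, and it therefore crosses both. Applying the claim at most twice, we see that every cut in $\CC$ has zero set $S$. So $S$ is a non-empty finite invariant set, contrary to (A).
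\end{proof}

A \textbf{flower} is a cyclically ordered partition $(P_1,\dots,P_r)$ of $Z$ into $r\geq4$ halfspaces, called \textbf{petals}, such that the union of any two consecutive petals is a halfspace. By \eqref{eq_U}, every proper union of consecutive petals is then a halfspace. Flowers exist: for any $h\in\HH$ some halfspace splits both $h$ and $h^c$, and the four resulting intersections form a flower. To \textbf{refine} a flower is to replace, finitely many times, a petal by two consecutive petals, so that the result is again a flower.

\begin{lem}\label{lem_refine}
For every $h\in\HH$, every flower has a refinement in which $h$ is a union of petals.
\end{lem}

\begin{proof}
We first show that if a halfspace $a$ crosses $P_1$, then the flower can be refined by dividing $P_1$ into $P_1\cap a$ and $P_1\setminus a$. Both $a$ and $a^c$ meet $P_2\cup\dots\cup P_r$. After exchanging them if necessary, there are $2\leq i<j\leq r$ such that $a$ meets $P_i$ and $a^c$ meets $P_j$. Two applications of \eqref{eq_U} show that
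\[
d:=(a\cup P_2\cup\dots\cup P_i)\setminus(P_j\cup\dots\cup P_r)
\]
is a halfspace. It contains $P_2$, misses $P_r$ and agrees with $a$ on $P_1$. By \eqref{eq_U} again, the sets
\[
d\cap(P_1\cup P_2)=(P_1\cap a)\cup P_2,\qquad d^c\cap(P_r\cup P_1)=P_r\cup(P_1\setminus a)
\]
are halfspaces. So $(P_1\setminus a,\,P_1\cap a,\,P_2,\dots,P_r)$ is a flower.

If neither $h$ nor $h^c$ lies in a petal, then $h$ crosses every petal that it splits, and we divide these petals one after the other. Otherwise we may assume that $h\subseteq P_1$. Some halfspace $a$ splits both $h$ and $P_1^c$, and so crosses $P_1$. Dividing $P_1$ along $a$ brings us back to the previous case.
\end{proof}

\begin{thm}\label{thm_circle}
If $Z$ is circular, then there are a minimal action of $\Gamma$ on the circle and a continuous equivariant surjection $q:Z\to S^1$ which is injective outside a countable set.
\end{thm}

\begin{proof}
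By Lemma \ref{lem_refine} there is a sequence of flowers, each refining the previous one, such that every halfspace is a union of petals in one of them. Represent the petals of each flower by pairwise disjoint closed arcs of a circle, in the given cyclic order. Choose these arcs nested according to the refinements, with lengths tending to $0$. Since halfspaces separate points, this identifies $Z$ with a Cantor subset of the circle.

If a halfspace is a union of petals, then these petals are consecutive. Indeed, otherwise there would be four petals lying alternately inside and outside it. This halfspace and two unions of consecutive petals would then contradict Lemma \ref{lem_pairings}. Hence every halfspace is the trace on $Z$ of an arc. Conversely, two disjoint unlinked pairs of points of $Z$ are separated by a union of consecutive petals of a sufficiently fine flower. So two disjoint pairs are linked if and only if no halfspace separates one from the other, and linking is a $\Gamma$-invariant relation.

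Two distinct points of $Z$ are the endpoints of a complementary arc if and only if they are linked with no other pair. Therefore $\Gamma$ permutes these countably many pairs of endpoints. Identifying the two points of each pair gives a circle and the map $q$. The action on this circle is minimal because the action on $Z$ is.
\end{proof}

\subsection{The tree-like case}
For the rest of this section $Z$ is tree-like.

\begin{thm}\label{thm_flipping}
For all $h,h'\in\HH$ there is $\gamma\in\Gamma$ such that $\gamma h\subseteq h'$.
\end{thm}

\begin{proof}
Fix strongly separated halfspaces $a,a'$. Let $\mathcal Q$ be the set of halfspaces which contain $a$ and are strongly separated from $a'$. A set which splits the union of two intersecting sets splits one of them. With \eqref{eq_U}, this shows that $\mathcal Q$ is stable under finite unions. Let $Q$ be the union of all members of $\mathcal Q$. It is open, $a\subseteq Q$ and $a'\subseteq Q^c$.

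\textbf{Claim 1.} No halfspace crosses $Q$, and no translate of $Q$ crosses $Q$.

Suppose that $e\in\HH$ crosses $Q$. Then $e$ splits some $f\in\mathcal Q$, so it does not split $a'$. Replacing $e$ by $e^c$ if necessary, we have $e\cap a'=\emptyset$. The halfspace $e\cup f$ is not contained in $Q$, so some $d\in\HH$ splits both $e\cup f$ and $a'$. As $d$ does not split $f$, we may assume that $d\cap f=\emptyset$. Then $d$ meets $e$, and $d\cup e$ misses the non-empty set $f\setminus e$. So $d\cup e$ is a halfspace. It splits both $f$ and $a'$, a contradiction. Finally, if $\gamma Q$ crossed $Q$, then so would $\gamma f$ for a large enough $f\in\mathcal Q$.

\textbf{Claim 2.} The orbit of $Q$ is infinite.

Otherwise the translates of $\Fr(Q)$ have a closed, invariant, nowhere dense union, which is empty by minimality. Then $Q$ is compact, so $Q\in\mathcal Q$. This contradicts Proposition \ref{prop_Z}.

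\textbf{Claim 3.} Each of $Q$ and $Q^c$ contains a translate of the other.

Let $E$ be $Q$ or $Q^c$, and suppose that no two translates of $E$ cover $Z$. By Claim 1, any two translates are then disjoint or nested. Since $E$ has non-empty interior, finitely many translates cover $Z$. Choose such a cover $E_1,\dots,E_r$ with $r$ least. It is a partition, and by the choice of $r$ every translate of $E$ lies in some $E_i$. For any $\gamma$, the $r$ sets $\gamma E_j$ cover $Z$, so they are the $E_i$ in some order. This contradicts Claim 2. Hence $E\cup\gamma E=Z$ for some $\gamma$, that is, $\gamma E^c\subseteq E$.

Now let $e\in\HH$. Some translate of $Q$ splits $e$. If not, no translate of $e$ would be split by a translate of $Q$. As finitely many translates of $e$ cover $Z$, the orbit of $Q$ would be finite. Since $e$ crosses no translate of $Q$, it follows that $e$ contains a translate of $Q$ or of $Q^c$. By Claim 3 it contains translates of both. Taking $e=h^c$ shows that $h$ lies in a translate of $Q$. Taking $e=h'$ shows that $h'$ contains one.
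\end{proof}

\begin{cor}\label{cor_many}
Every halfspace $D$ contains a halfspace strongly separated from $D^c$, and contains arbitrarily large finite families of pairwise disjoint halfspaces.
\end{cor}

\begin{proof}
Let $a,a'$ be strongly separated halfspaces. If $\gamma (a')^c\subseteq D$, then $\gamma a\subseteq D$ is strongly separated from $\gamma a'\supseteq D^c$. This proves the first assertion.

For the second, by Theorem \ref{thm_flipping} it suffices to find one halfspace containing two disjoint halfspaces. Suppose that there is none. By \eqref{eq_U}, the halfspaces contained in $a$ are then stable under intersection, so they have a common point $z$. Likewise those contained in $a^c$ have a common point $z'$. Every halfspace $h$ contains $z$ or $z'$: either $h$ crosses $a$ and $h\cap a\in\HH$, or $h$ contains or is contained in one of $a,a^c$. Applying this also to $h^c$, we see that every halfspace splits $\{z,z'\}$.

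Let $\{y,y'\}$ be any pair split by every halfspace, with $y\in a$. If $y\neq z$, choose $h\in\HH$ containing $z$ but not $y$. Then $z'\notin h\cup a$, so $h\cap a$ is a halfspace. It contains neither $y$ nor $y'$, which is absurd. So $y=z$, and similarly $y'=z'$. Thus $\{z,z'\}$ is invariant, contrary to Proposition \ref{prop_Z}.
\end{proof}

\subsection{Regular points and the median core}

\begin{defi}
A point $z\in Z$ is \textbf{regular} if, whenever $a,a'\in\HH$ do not contain $z$, some halfspace containing $z$ is strongly separated from $a\cup a'$. The regular points form an invariant Borel set $Z_r$.
\end{defi}

For distinct $z_1,z_2,z_3\in Z$ we define an open subset of $X$ by
\[
m(z_1,z_2,z_3):=\bigcup\{U_c\mid c\in\CC,\ z_1\in h(c),\ z_2\notin h(c),\ z_3\notin h(c)\}.
\]
The map $m$ is equivariant. It replaces the median of three points, and we think of it as the branch at that median which leads to $z_1$. In analogy with \cite{MM}, the \textbf{median core} $\YY$ is the set of values of $m$ on triples of distinct regular points.

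\begin{prop}\label{prop_core}
Every triple of distinct regular points has a neighbourhood $N_1\times N_2\times N_3$ in $Z^3$ on which $m$ is constant. The set $\YY$ is countable and has no finite orbit. If $X$ is locally connected, then every $Y\in\YY$ has a non-empty finite frontier.
\end{prop}

\begin{proof}
Let $z_1,z_2,z_3$ be such a triple. For $i\neq j$ choose $a_{ij}\in\HH$ containing $z_j$ but not $z_i$, and put $K_i=\bigcup_{j\neq i}a_{ij}$. Choose a halfspace $h_i\ni z_i$ strongly separated from $K_i$. Set $N_i=h_i\cap\bigcap_{j\neq i}K_j$.

Let $y_i\in N_i$, and let $h\in\HH$ contain $y_1$ but neither $y_2$ nor $y_3$. Then $h$ splits $K_2$, which contains $y_1$ and $y_3$. So $h$ does not split $h_2$, and therefore misses it. Similarly $h$ misses $h_3$. The halfspace $h_1$ is one such $h$. Fix $c_1\in\CC$ with $h(c_1)=h_1$. Replacing each cut $c$ in the definition of $m(y_1,y_2,y_3)$ by $c\vee c_1$, we get
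\[
m(y_1,y_2,y_3)=\bigcup\{U_c\mid c\in\CC,\ h_1\subseteq h(c),\ h(c)\cap(h_2\cup h_3)=\emptyset\}.
\]
The right-hand side does not depend on the $y_i$; call it $Y$. Since $Z^3$ is second countable, $\YY$ is countable.

The set $Y\cap M_0$ is non-empty and contained in $\iota^{-1}(h_2^c)$. By Theorem \ref{thm_flipping} and Corollary \ref{cor_many}, $h_2^c$ has arbitrarily many pairwise disjoint translates. So $Y$ has an infinite orbit. The last assertion follows from Lemma \ref{lem_frontier}.
\end{proof}

\section{$\Gamma$-boundaries}\label{sec_boundaries}

We write $\PP(K)$ for the space of probability measures on a compact space $K$.

\begin{defi}
A \textbf{$\Gamma$-boundary} is a standard probability space $(B,\nu)$ with a measure class preserving action of $\Gamma$ such that:
\begin{itemize}
\item[(B1)] for every compact metrizable $\Gamma$-space $K$ there is a measurable equivariant map $B\to\PP(K)$;
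\item[(B2)] every measurable equivariant map from $B\times B$ to a countable $\Gamma$-set is essentially constant;
\item[(B3)] if $\nu(E)>0$, then $\sup_{\gamma\in\Gamma}\nu(\gamma E)=1$.
\end{itemize}
\end{defi}

By (B2), the action on $B\times B$ is ergodic. Condition (B3) is known as strong approximate transitivity. It is not part of the definition used in \cite{MM}, but the usual examples satisfy it.

\begin{prop}\label{prop_boundaries}
Let $\Gamma$ be a lattice in a locally compact second countable group $G$.
\begin{enumerate}
\item If $G=G_1\times\dots\times G_n$, then there are measure class preserving actions of $G_i$ on spaces $B_i$ such that $B_1\times\dots\times B_n$ is a $\Gamma$-boundary.
\item If $G$ is a higher rank group and $P$ is a minimal parabolic subgroup, then $G/P$ with its invariant measure class is a $\Gamma$-boundary.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be a symmetric probability measure on $G$ equivalent to Haar measure, and let $(B,\nu)$ be its Poisson boundary. The action of $\Gamma$ on $B$ is amenable and its action on $B\times B$ is isometrically ergodic (\cite{Kaimanovich}, \cite[Section 2]{BF}). This gives (B1) and (B2).

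For (B3), let $\nu(E)>0$ and let $(w_j)$ be the random walk. For every $g\in G$, the martingale $(gw_j\nu)(E)$ tends to $1$ with positive probability. The walk on $\Gamma\backslash G$ preserves a probability measure. By Poincar\'e recurrence, for almost every $g$ and almost every path, the sequence $\Gamma gw_j$ visits some compact set infinitely often. We can therefore find $\gamma_j\in\Gamma$ and a convergent sequence $g_j\to g_\infty$ in $G$ with $(g_j\nu)(\gamma_j^{-1}E)\to1$. Now $g_j\nu\to g_\infty\nu$ in norm, and $g_\infty\nu$ is equivalent to $\nu$. Hence $\nu(\gamma_j^{-1}E)\to1$.

For (1), take a product measure $\mu$. Its Poisson boundary is the product of the Poisson boundaries of the factors \cite{BS}. For (2), $G/P$ is an equivariant quotient of the Poisson boundary (\cite{Furstenberg}, \cite[Chapter VI]{MargulisBook}), and (B2) and (B3) pass to quotients. Condition (B1) holds because $P$ is amenable.
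\end{proof}

\section{Construction of the boundary map}\label{sec_map}

In this section we assume (A), we assume that $Z$ is tree-like, and we fix a $\Gamma$-boundary $(B,\nu)$. The first proof adapts the argument of \cite{MM} that excludes balanced halfspaces.

\begin{prop}\label{prop_dirac}
Every measurable equivariant map $\Phi:B\to\PP(Z)$ takes its values almost everywhere in the Dirac masses.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and choose more than $1/\varepsilon$ pairwise disjoint halfspaces. For each $b$, one of them has $\Phi(b)$-measure less than $\varepsilon$. So there is $h_0\in\HH$ such that
\[
E:=\{b\in B\mid\Phi(b)(h_0)>1-\varepsilon\}
\]
has positive measure.

Consider the set of pairs $(b_1,b_2)$ for which there are strongly separated halfspaces $a_1,a_2$ with $\Phi(b_i)(a_i)>1-\varepsilon$ for $i=1,2$. It is measurable and invariant. By Theorem \ref{thm_flipping} it contains a set of the form $\gamma_1E\times\gamma_2E$. It is therefore conull.

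Let $h\in\HH$ and $E_h=\{b\mid\varepsilon\leq\Phi(b)(h)\leq1-\varepsilon\}$. If a pair as above belonged to $E_h\times E_h$, then $h$ would split both $a_1$ and $a_2$. So $E_h$ is null. As $\varepsilon$ is arbitrary and $\HH$ is countable, for almost every $b$ all halfspaces have $\Phi(b)$-measure $0$ or $1$. Since halfspaces separate points, $\Phi(b)$ is a Dirac mass.
\end{proof}

By (B1), we obtain a measurable equivariant map $\phi:B\to Z$. The support of $\phi_*\nu$ is invariant, so it is all of $Z$. In particular $\phi$ is not essentially constant.

\begin{thm}\label{thm_regular}
For almost every $b\in B$, the point $\phi(b)$ is regular.
\end{thm}

\begin{proof}
For $a,a'\in\HH$, let $J(a,a')$ be the closed set of points outside $a\cup a'$ which lie in no halfspace strongly separated from $a\cup a'$. The complement of $Z_r$ is the union of these countably many sets.

By Corollary \ref{cor_many} there are three pairwise strongly separated halfspaces $D_1,D_2,D_3$: take three disjoint halfspaces, and inside each one a halfspace strongly separated from its complement. In the same way, choose halfspaces $h_i\subseteq D_i$ strongly separated from $D_i^c$. Let $\delta=\min_i\phi_*\nu(h_i)>0$.

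Each of $a,a'$ splits at most one $D_i$, so some $D_i$ is split by neither. Either $D_i\subseteq a\cup a'$, or $a\cup a'\subseteq D_i^c$ and $h_i$ is strongly separated from $a\cup a'$. In both cases $J(a,a')$ misses $h_i$. Thus
\[
\phi_*\nu\big(J(a,a')\big)\leq1-\delta\qquad\text{for all }a,a'\in\HH .
\]
Since $\gamma J(a,a')=J(\gamma a,\gamma a')$, condition (B3) shows that every $J(a,a')$ is $\phi_*\nu$-null.
\end{proof}

\begin{thm}\label{thm_unique}
Every measurable equivariant map $\psi:B\times B\to Z_r$ agrees almost everywhere with $(b,b')\mapsto\phi(b)$ or with $(b,b')\mapsto\phi(b')$.
\end{thm}

\begin{proof}
By ergodicity, any two of the three points $\phi(b)$, $\phi(b')$, $\psi(b,b')$ are either almost always equal or almost always distinct. The first two are distinct, as $\phi$ is not constant. If all three are distinct, then by Theorem \ref{thm_regular} and Proposition \ref{prop_core},
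\[
(b,b')\longmapsto m\big(\phi(b),\phi(b'),\psi(b,b')\big)
\]
is a measurable equivariant map to the countable set $\YY$. By (B2) it is constant. This gives a fixed element of $\YY$, contrary to Proposition \ref{prop_core}.
\end{proof}

Note that $\YY$ is non-empty, because $Z_r$ is dense in $Z$ by Theorem \ref{thm_regular}.

\section{Superrigidity of homomorphisms}\label{sec_superrigidity}

\subsection{Product groups}
We begin with the extension argument, which is the one of \cite{MM}.

\begin{lem}\label{lem_extension}
Assume (A), with $Z$ tree-like. Let $\Gamma$ be a lattice in $G_1\times\dots\times G_n$ and let $B_1\times\dots\times B_n$ be a $\Gamma$-boundary, where $G_j$ acts on $(B_j,\nu_j)$ preserving the measure class. Suppose that $\phi$ depends only on the coordinate $B_i$ and that $\pr_i(\Gamma)$ is dense in $G_i$. Then the action of $\Gamma$ on the discrete set $\YY$, or on any equivariant quotient of it, extends to a continuous action of $G_i$.
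\end{lem}

\begin{proof}
We view $\phi$ as a map on $B_i$. Let $Y\in\YY$, and choose non-empty open sets $N_1,N_2,N_3$ such that $m=Y$ on their product. The sets $E_j=\phi^{-1}(N_j)$ have positive measure. The action of $G_i$ on the measure algebra of $B_i$ is continuous. So there is an open identity neighbourhood $O\subseteq G_i$ such that $\nu_i(gE_j\cap E_j)>0$ for all $g\in O$ and $j=1,2,3$. If $\pr_i(\gamma)\in O$, then $\gamma N_j$ meets $N_j$ for each $j$, and hence $\gamma Y=Y$.

Let $\Lambda$ be the stabilizer of $Y$, or of its image in a quotient. We have shown that $\Lambda\supseteq\Gamma\cap\pr_i^{-1}(O)$. By density, the closure $H$ of $\pr_i(\Lambda)$ contains $O$, so it is an open subgroup. Since $H=\pr_i(\Lambda)O$, we have $\Gamma\cap\pr_i^{-1}(H)=\Lambda$. Thus $\pr_i$ induces an equivariant bijection $\Gamma/\Lambda\to G_i/H$. Doing this for each orbit gives the extension.
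\end{proof}

\begin{thm}\label{thm_products}
Let $\Gamma$ be a lattice in a product $G_1\times\dots\times G_n$, $n\geq2$, of locally compact second countable groups, with dense projection to each factor. Assume (A), with $Z$ tree-like. Then for some $i$ the action of $\Gamma$ on the median core extends to a continuous action of $G_i$. Moreover, Theorem \ref{intro_products} holds.
\end{thm}

\begin{proof}
Take $B=B_1\times\dots\times B_n$ as in Proposition \ref{prop_boundaries}. Fix $i$ and write points of $B$ as $(x,y)$, with $x\in B_i$ and $y\in\prod_{j\neq i}B_j$. The map
\[
\psi\big((x,y),(x',y')\big):=\phi(x,y')
\]
is equivariant and has law $\phi_*\nu$, so its values are almost surely regular. By Theorem \ref{thm_unique}, either $\phi(x,y')=\phi(x,y)$ almost everywhere, or $\phi(x,y')=\phi(x',y')$ almost everywhere. So $\phi$ either depends only on $B_i$ or does not depend on $B_i$. As $\phi$ is not constant, the first case occurs for some $i$, and Lemma \ref{lem_extension} applies.

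Now let $\Gamma$ act on a regular curve without finite orbit, and choose a minimal set $M$. If $Z$ is circular, then the map $q\circ\iota:M_0\to S^1$ given by Theorem \ref{thm_circle} yields case (2) of Theorem \ref{intro_products}. If $Z$ is tree-like, then Proposition \ref{prop_core} and Lemma \ref{lem_extension} show that $\{\Fr(Y)\mid Y\in\YY\}$ satisfies case (3).
\end{proof}

\subsection{Higher rank lattices}
We use the following result on the circle, in the form given in \cite[Corollary 1.7]{Burger}: if $\Gamma$ is an irreducible lattice in a higher rank group with no factor isomorphic to $\SL_2(\RR)$, then every orientation-preserving action of $\Gamma$ on the circle has a finite orbit. Recall also that an irreducible lattice in a higher rank group with at least two factors projects densely to each factor \cite[Chapter II, \S6]{MargulisBook}.

\begin{thm}\label{thm_higher_rank}
Let $\Gamma$ be an irreducible lattice in a higher rank group $G$ which satisfies condition (2) of Theorem \ref{intro_lattice}. Then no action of $\Gamma$ satisfies (A). Moreover, Theorem \ref{intro_lattice} and Corollary \ref{intro_continua} hold.
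\end{thm}

\begin{proof}
Suppose that (A) holds. If $Z$ is circular, then $\Gamma$ acts minimally on the circle. The orientation-preserving subgroup has index at most two, so it is again an irreducible lattice and has a finite orbit. This contradicts minimality. Hence $Z$ is tree-like, and we have a boundary map $\phi$ on $B=G/P$.

Let $L$ be the centralizer of a maximal split torus of $P$, let $W$ be the Weyl group, and let $w_0$ be its longest element. The map $gL\mapsto(gP,gw_0P)$ identifies $G/L$ with a conull subset of $B\times B$. For $w\in W$, define an equivariant map on $G/L$ by
\[
\psi_w(gL):=\phi(gwP).
\]
Its values are almost surely regular. By Theorem \ref{thm_unique}, there are at most two distinct maps among the $\psi_w$.

Let $R$ be the group of all $r\in G$ such that $\phi(grP)=\phi(gP)$ for almost every $g$. It contains $P$, so $R=PW_IP$ for a set $I$ of simple reflections. As $\phi$ is not constant, $R\neq G$. We have $\psi_w=\psi_{w'}$ if and only if $wW_I=w'W_I$. So $W_I$ has index two in $W$, and in particular it is normal.

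Distinct simple reflections outside $I$ lie in distinct non-trivial cosets of $W_I$. Hence exactly one simple reflection $s$ lies outside $I$. If some $t\in I$ did not commute with $s$, then $sts$ would lie outside $W_I$, contrary to normality. So $s$ commutes with all other simple reflections. It thus corresponds to a factor $G_i$ of rank one, and $R$ contains all the other factors. Therefore $\phi$ depends only on the flag variety of $G_i$.

Since $G$ has higher rank, it has at least two factors, and $\Gamma$ projects densely to $G_i$. By Lemma \ref{lem_extension}, the action on $\YY$ extends continuously to $G_i$. By assumption $\KK_i$ is archimedean, so $G_i$, being the group of points of a simply connected group, is connected. It therefore acts trivially on the non-empty discrete set $\YY$. This contradicts Proposition \ref{prop_core}.

Corollary \ref{intro_continua} and the implication (2)$\Rightarrow$(1) of Theorem \ref{intro_lattice} follow at once. For the converse, a factor $\SL_2(\RR)$ acts without finite orbit on the projective line. A non-archimedean factor of rank one acts without finite orbit on the end compactification of its Bruhat--Tits tree, which is a dendrite. In both cases the projection of $\Gamma$ to the factor is dense, so $\Gamma$ has no finite orbit either.
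\end{proof}

\section{Groups without free subgroups}\label{sec_free}

We use Margulis' theorem \cite{MargulisCircle}: a group of homeomorphisms of the circle preserves a probability measure or contains a non-abelian free subgroup.

\begin{thm}\label{thm_alternative}
Assume (A), and assume that $\Gamma$ has no non-abelian free subgroup. Then there is a homomorphism $\Gamma\to\mathrm{O}(2)$ with infinite image whose kernel has a finite orbit in $X$. In particular, $\Gamma$ preserves a probability measure on $X$.
\end{thm}

\begin{proof}
Suppose that $Z$ is tree-like. Choose pairwise disjoint halfspaces $D_1,\dots,D_4$. By Theorem \ref{thm_flipping} there are $g,g'\in\Gamma$ with $gD_1^c\subseteq D_2$ and $g'D_3^c\subseteq D_4$. They generate a free group of rank two by the ping-pong lemma, a contradiction.

So $Z$ is circular, and $\Gamma$ acts minimally on the circle by Theorem \ref{thm_circle}. This action preserves a probability measure. By minimality the measure has full support and no atom. Hence the action is conjugate to one given by a homomorphism $\Gamma\to\mathrm O(2)$ with infinite image. Let $N$ be its kernel.

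The map $q$ is injective outside a countable set and $Z$ is a Cantor set, so $N$ acts trivially on $Z$. It therefore preserves each of the finite sets $S(h)$ of Proposition \ref{prop_Z}. The $N$-invariant probability measures on $X$ thus form a non-empty compact convex set. The virtually abelian group $\Gamma/N$ has a fixed point in it.
\end{proof}

\begin{cor}\label{cor_alternative}
Let $\Gamma$ be any group without non-abelian free subgroups. Every action of $\Gamma$ on a regular curve $X$ preserves a probability measure.
\end{cor}

\begin{proof}
A finitely generated subgroup of $\Gamma$ either has a finite orbit or satisfies (A). In both cases it preserves a probability measure, by Theorem \ref{thm_alternative} in the second. The sets of invariant measures of these subgroups are closed in $\PP(X)$ and have the finite intersection property. By compactness they have a common point.
\end{proof}

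\end{document}
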